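\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{externallemma}[theorem]{External Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist[enumerate]{label=(\roman*),leftmargin=2.6em}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cQ}{\mathcal Q}
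\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\HH}{\mathrm H}
\newcommand{\II}{\mathrm I}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title[Entropy saturation and Erd\H{o}s Problem 400]
{Entropy Saturation and the Sharp Constant in Erd\H{o}s Problem 400 for $k\le7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let $g_k(n)$ be the maximum of $a_1+\cdots+a_k-n$ over positive integers
with $a_1!\cdots a_k!\mid n!$. Erd\H{o}s and Graham asked whether $g_k(n)$
has normal and average order $c_k\log n$ for some constant $c_k$. We prove
that it does for $2\le k\le7$, with
\[
 c_k=\frac{k-1}{\log2}.
\]
For $k\ge8$ we prove that
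$g_k(n)\ge\bigl(6/\log2+1.393(k-7)\bigr)\log n$ for almost all $n$. The
previous lower coefficient was $3(k-1)/\log12\approx1.207(k-1)$. The main
tool is a theorem that splits almost every integer into $k$ parts with
prescribed digit statistics in several bases, under the condition suggested
by counting entropy. It also gives infinitely many $n$ for which the part
of $\binom{2n}{n}$ composed of the primes $3,5,7$ is $n^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $k\ge2$ put
\[
 g_k(n)=\max\{a_1+\cdots+a_k-n:\ a_i\in\N,\ a_1!\cdots a_k!\mid n!\},
\]
where $\N=\{1,2,\ldots\}$. Erd\H{o}s and Graham \cite[p.~77]{EG} asked
whether there is a constant $c_k$ such that
$\sum_{n\le x}g_k(n)\sim c_kx\log x$, and such that
$g_k(n)=(c_k+o(1))\log n$ for almost all $n$, that is, outside a set of
density zero. The question is Erd\H{o}s Problem~400 \cite{Bloom400}.

Li \cite{Li} proved that
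\begin{equation}\label{eq:Li}
 \left(\frac{3(k-1)}{\log12}-\eps\right)\log n\le g_k(n)
 \le\frac{k-1}{\log2}\log n+O_k(\log\log n),
\end{equation}
the lower bound for almost all $n$ and the upper bound for all large $n$.
He asked whether the upper coefficient is the true one. We show that it is
for $k\le7$, and we close more than three quarters of the gap for every
larger $k$.

\subsection{Main results}

\begin{theorem}[Sharp constant]\label{thm:sharp}
Let $2\le k\le7$. For every $\eps>0$, almost all $n$ satisfy
\[
 \left|g_k(n)-\frac{k-1}{\log2}\log n\right|\le\eps\log n.
\]
Moreover
\[
 \sum_{n\le x}g_k(n)\sim\frac{k-1}{\log2}\,x\log x\qquad(x\to\infty).
\]
\end{theorem}

The lower bound for general $k$ is the value of an entropy optimization. A
\emph{column law} in base $q$ is a probability distribution $\pi$ on vectors
$(d_1,\ldots,d_k)\in\{0,\ldots,q-1\}^k$ under which $d_1+\cdots+d_k$ is
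uniform modulo $q$. Write $\HH$ for Shannon entropy and $s_p$ for the
base-$p$ digit sum. Define
\[
 \cost(\pi)=k-\frac{\HH(\pi)}{\log q},
 \qquad
 \gain(\pi)=\frac{\E_\pi\sum_is_p(d_i)}{\log q}-\frac{p-1}{2\log p},
\]
the second quantity only when $q$ is a power of the prime $p$. Let
$\gamma_k$ be the supremum of the numbers $c\le(k-1)/\log2$ for which there
are column laws $\pi_2,\pi_3,\pi_5$, in bases that are powers of $2,3,5$
respectively, with
\begin{equation}\label{eq:gammak}
 \gain(\pi_p)\ge c\quad(p=2,3,5),
 \qquad
 \cost(\pi_2)+\cost(\pi_3)+\cost(\pi_5)<k-1.
\end{equation}
Let $\gamma_*$ be the supremum of the numbers $c$ for which there are
distributions $\tau_p$ on $\{0,\ldots,p-1\}$, with means $\bar\tau_p$, such
that
\begin{equation}\label{eq:gammastar}
 \bar\tau_p\ge c\log p\quad(p=2,3,5),
 \qquad
 \sum_{p\le5}\frac{\HH(\tau_p)}{\log p}>2.
\end{equation}

\begin{theorem}[Lower bound for every $k$]\label{thm:main}
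Let $k\ge2$ and $c<\gamma_k$. Then $g_k(n)\ge c\log n$ for almost all $n$.
The constants satisfy
\begin{equation}\label{eq:values}
 \gamma_k=\frac{k-1}{\log2}\quad(2\le k\le7),
 \qquad
 \gamma_k\ge\frac6{\log2}+(k-7)\gamma_*\quad(k\ge8),
 \qquad
 \gamma_*>1.393.
\end{equation}
\end{theorem}

\begin{corollary}[Average order]\label{cor:average}
For every $k\ge2$,
\[
 1.393(k-1)<\gamma_k
 \le\liminf_{x\to\infty}\frac1{x\log x}\sum_{n\le x}g_k(n)
 \le\limsup_{x\to\infty}\frac1{x\log x}\sum_{n\le x}g_k(n)
 \le\frac{k-1}{\log2}.
\]
\end{corollary}

The ratio of the lower coefficient to the upper one is $0.836\ldots$ in
\eqref{eq:Li}. It is now $1$ for $k\le7$ and exceeds $0.965$ for all $k$.

We do not prove that $c_k$ exists when $k\ge8$.
Proposition~\ref{prop:remaining} describes what stands in the way. If the
digits of an integer in bases $2$, $3$ and $5$ are as independent as is
expected, then $\gamma_*$ is the exact growth rate of the coefficient as
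$k\to\infty$. On the other hand, lowering the upper coefficient for even one
$k$ would exclude certain integers with extreme digit sums, and no method
known to us does that.

\subsection{Entropy input and proof architecture}

Put $\T=\R/\Z$. For a column law $\pi$ in base $q$, let $\lambda_\pi$ be the
distribution on $\T^k$ of $\sum_{j\ge1}d^{(j)}q^{-j}$, where the $d^{(j)}$
are independent with law $\pi$. Call $\pi$ \emph{symmetric} if it is
invariant under permutations of the coordinates.

\begin{theorem}[Splitting with prescribed digit statistics]\label{thm:digits}
Let $k\ge2$, and let $\cQ$ be a finite set of pairwise multiplicatively
independent integers greater than $1$. For $q\in\cQ$ let $\pi_q$ be a column
law in base $q$, symmetric if $k\ge3$, and let $F_q:\T^k\to\R$ be bounded
and lower semicontinuous. Suppose that
\begin{equation}\label{eq:budget}
 \sum_{q\in\cQ}\cost(\pi_q)<k-1.
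\end{equation}
Let $\eps>0$. Then for all but $o(X)$ integers $N\in[X,2X)$ there is a vector
$\mathbf a=(a_1,\ldots,a_k)\in\Z^k$ with $\sum_ia_i=N$, with every
$a_i\ge X/(2k)$, and with
\begin{equation}\label{eq:statistics}
 \sum_{1\le l\le\log_qX}F_q(\mathbf a/q^l)
 \ge\left(\int F_q\,d\lambda_{\pi_q}-\eps\right)\log_qX
 \qquad(q\in\cQ).
\end{equation}
\end{theorem}

Condition \eqref{eq:budget} has a simple interpretation. An integer $N$ has
about $N^{k-1}$ splittings. For typical $N$, a proportion of about
$N^{-\cost(\pi_q)}$ of them have base-$q$ columns distributed like $\pi_q$.
If the bases were independent, \eqref{eq:budget} would say that the expected
number of solutions is a positive power of $N$.

The proof has three steps.
\begin{enumerate}
\item We study invariant measures for the map that shifts the digits in all
bases at once. Theorem~\ref{thm:saturation} shows that entropy along the
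directions that preserve $\sum_ia_i$ forces maximal entropy transverse to
them.
\item We apply this to the product of the column laws. Together with
concentration of measure, it shows that a long block of digits can be
corrected in all bases simultaneously, from all but a small set of starting
positions.
\item We correct the blocks from the most significant to the least, adding a
small random perturbation after each. The danger is that earlier corrections
keep steering us into the small exceptional set. A second application of
Theorem~\ref{thm:saturation}, to the correction process itself, rules this
out.
\end{enumerate}
Theorem~\ref{thm:digits} controls any fixed finite set of primes. The other
primes are handled by choosing the lowest digits of two parts at random.

\subsection{Relation to previous work}

The lower bound in \eqref{eq:Li} is the best earlier result known to us.
According to \cite{Li}, it was announced independently by SamKorsky on the
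forum \cite{Bloom400}. It uses parts of the form $2^jt-1$ and $3^jt-1$, and
Li's proof relies on the $p$-adic Subspace Theorem through work of Drmota and
Spiegelhofer \cite{DS}. We bias the digits in all positions instead of fixing
a suffix, and we need no Diophantine input beyond the irrationality of
$\log q/\log q'$. The upper bound and the valuation criterion in
Section~\ref{sec:factorial} are taken from \cite{Li}. Our carry counts for
large primes follow the pattern of \cite{Li} and of the central-binomial
arguments in \cite{Pomerance,Sothanaphan}. For recent work on digit sums in
two bases see \cite{DS,Jelinek}.

Correcting digits from the top down goes back to Erd\H{o}s, Graham, Ruzsa and
Straus \cite{EGRS}. Croot, Mousavi and Schmidt \cite{CMS} and Bloom and Croot
\cite{BC} developed block versions for many bases. Their corrections work
from every starting position, but they require very large bases. The counting
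heuristic behind \eqref{eq:budget} is that of Pomerance \cite{Pomerance}; see
also \cite[Conjecture~1]{BC}.

The dynamical system of Section~\ref{sec:saturation} is a version of
Furstenberg's \cite{Furstenberg}. His intersection conjecture was proved by
Shmerkin \cite{Shmerkin} and Wu \cite{Wu}, and extended to any number of
pairwise independent bases by Corso and Shmerkin \cite{CS}.
Theorem~\ref{thm:saturation} is a vector-valued relative of these results,
which we prove from scratch. The proof borrows Austin's observation that the
rotation factor carries no entropy \cite{Austin}, the local entropy averages
of Hochman and Shmerkin \cite{HS}, Hochman's notion of a saturated subspace
\cite{Hochman}, and fibre entropies in the style of Feng and Hu \cite{FH}.
Its two-direction step was suggested by the use of transversality in the
multilinear Kakeya inequality \cite{BCT}. The concentration step is the
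blowing-up argument of Ahlswede, G\'acs and K\"orner \cite{AGK}.

\subsection{Conventions and organization}

Logarithms without a subscript, including those in entropies, are natural.
The letter $p$ always denotes a prime, $\nu_p$ is the $p$-adic valuation,
$\{x\}$ is the fractional part, and $e(x)=e^{2\pi ix}$.

Section~\ref{sec:notation} collects notation. Section~\ref{sec:factorial}
reduces the problem to finitely many primes.
Sections~\ref{sec:saturation}--\ref{sec:construction} carry out the three
steps above. Section~\ref{sec:allocation} constructs the column laws, and
Section~\ref{sec:proof} deduces the main theorems.
Section~\ref{sec:further} gives an application to small digits and discusses
$k\ge8$. The appendices record the order of the parameters and where each
hypothesis is checked.

\section{Notation and entropy conventions}\label{sec:notation}

\begin{center}
\small
\begin{tabular}{@{}p{0.16\textwidth}p{0.76\textwidth}@{}}
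\toprule
Symbol & Meaning\\
\midrule
$\R^k_0$ & the hyperplane $y_1+\cdots+y_k=0$ in $\R^k$\\
$r$ & the number of bases in $\cQ$\\
$\V$, $\Y$ & the space $(\R^k)^{\cQ}$ and the torus $(\T^k)^{\cQ}$\\
$U$ & the diagonal subspace $\{(y,\ldots,y):y\in\R^k_0\}$ of $\V$\\
$D$ & the codimension $kr-(k-1)$ of $U$\\
$x^V$ & the orthogonal projection of $x$ to $V^\perp$\\
$[x]_t$ & the half-open dyadic cube of side $2^{-\floor{t/\log2}}\asymp e^{-t}$,
in the ambient Euclidean space, that contains $x$\\
$M$, $R$ & the logarithmic block length and the size of the random perturbation\\
\bottomrule
\end{tabular}
\end{center}

In Sections~\ref{sec:saturation}--\ref{sec:construction}, implied constants
depend only on $k$ and $\cQ$ unless we say otherwise. In particular they do
not depend on $M$, on $R$, or on the measure.

We write $\HH_\mu(\,\cdot\mid\cdot\,)$ for conditional entropy and
$\II_\mu(\,\cdot\,;\,\cdot\,)$ for mutual information. Besides the chain rule
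we use three standard facts. In them $\mathsf A,\mathsf A',\mathsf B$ take
finitely many values and $\mathsf C$ is arbitrary.
\begin{enumerate}[label=(E\arabic*)]
\item If each value of $(\mathsf A,\mathsf C)$ allows at most $L$ values of
$\mathsf A'$, then
\[
 \HH(\mathsf A'\mid\mathsf C)\le\HH(\mathsf A\mid\mathsf C)+\log L,
 \qquad
 \HH(\mathsf B\mid\mathsf A',\mathsf C)\ge
 \HH(\mathsf B\mid\mathsf A,\mathsf C)-\log L.
\]
\item The function $\mu\mapsto\HH_\mu(\mathsf A\mid\mathsf C)$ is concave. Its
value at a mixture of two measures exceeds the corresponding mixture of
values by at most $\log2$.
\item If $\mu'$ is absolutely continuous with respect to $\mu$, then
$\HH_{\mu'}(\mathsf A\mid\mathsf C)\le
\int-\log\mu(\mathsf A\mid\mathsf C)\,d\mu'$. Here the integrand is the
conditional information function of $\mu$.
\end{enumerate}
We use (E1) without comment.

\begin{externallemma}[Bounded differences \cite{McDiarmid}]\label{lem:mcd}
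Let $\Delta$ be a function of $L$ independent random variables that changes
by at most $1$ when one variable is changed. Then
$\mathbb P(|\Delta-\E\Delta|\ge s)\le2\exp(-2s^2/L)$ for all $s\ge0$.
\end{externallemma}

\section{Factorial divisibility and the reduction to finitely many primes}
\label{sec:factorial}

Recall Legendre's formula
$\nu_p(a!)=\sum_{l\ge1}\floor{a/p^l}=(a-s_p(a))/(p-1)$. An equivalent form is
\begin{equation}\label{eq:fractional}
 s_p(a)=(p-1)\sum_{l\ge1}\{a/p^l\}.
\end{equation}

\begin{lemma}[Valuation criterion]\label{lem:criterion}
Let $a_1+\cdots+a_k=N=n+v$ with $a_i\in\N$ and $v\ge0$. The inequality
$\nu_p(a_1!\cdots a_k!)\le\nu_p(n!)$ is equivalent to
\begin{equation}\label{eq:criterion}
 \sum_is_p(a_i)-s_p(n)\ge v,
\end{equation}
and it is implied by
\begin{equation}\label{eq:carries}
 \#\{l\ge1:\ (a_1\bmod p^l)>(N\bmod p^l)\}\ge\nu_p(N!/n!).
\end{equation}
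\end{lemma}

\begin{proof}
The equivalence is Legendre's formula. By the same formula the left side of
\eqref{eq:carries} is $\nu_p\binom N{a_1}$, and $\binom N{a_1}$ divides
$N!/(a_1!\cdots a_k!)$.
\end{proof}

\begin{lemma}[{Upper bound \cite[Theorem~1.2]{Li}}]\label{lem:upper}
For large $n$ one has $0\le g_k(n)\le(k-1)\log_2n+O_k(\log\log n)$.
\end{lemma}

\begin{proof}
The tuple $(n,1,\ldots,1)$ shows that $v=g_k(n)\ge0$. Take an optimal tuple
and put $N=n+v\le kn$. Then $v!$ divides $N!/n!$, which divides
$N!/(a_1!\cdots a_k!)$. Hence
\[
 v-s_2(v)\le\sum_{1\le l\le\log_2N}
 \Bigl(\floor{N/2^l}-\sum_i\floor{a_i/2^l}\Bigr)\le(k-1)\log_2(kn).
\]
This gives first $v=O_k(\log n)$ and then the stated bound.
\end{proof}

\begin{lemma}[Completion at the large primes]\label{lem:completion}
Let $c>0$ and $0<\eta<1/2$, and put $v=\floor{c\log X}$ and
$Y=\floor{X^\eta}$. There is $P=P(c,\eta)$ such that all but $o(X)$ integers
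$n\in[X,2X)$ have the following property. If
$n+v+Y=a_1'+\cdots+a_k'$ with integers $a_i'>Y$, and
\begin{equation}\label{eq:smallprimes}
 \sum_is_p(a_i')\ge c\log X+\left(\tfrac12+4\eta\right)(p-1)\log_pX
 \qquad(p\le P),
\end{equation}
then $g_k(n)\ge v$.
\end{lemma}

\begin{proof}
Choose $P\ge5$ so that $c\log p/(p-1)<\eta/50$ for $p>P$. Put $N=n+v$,
$B=(\log X)^4$ and $L_p=\floor{\log_pY}$. For $p\le B$ we have
$L_p\gg_\eta\log X/\log\log X$. Discard $n$ if one of the following holds:
\begin{enumerate}
\item $s_p(n)>(\frac12+\eta)(p-1)\log_pX$ for some $p\le P$;
\item for some $p\le B$, a power of $p$ exceeding $(\log X)^6$ divides one of
$n+1,\ldots,n+v$;
\item for some $P<p\le B$, fewer than $L_p/4$ of the lowest $L_p$ base-$p$
digits of $N$ are less than $p/2$.
\end{enumerate}
Condition (ii) removes $O(BvX/(\log X)^6)=o(X)$ integers. Conditions (i) and
(iii) remove $o(X)$ integers by External Lemma~\ref{lem:mcd}.

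Fix a remaining $n$ and integers $a_i'$ as in the statement. Choose $y$
uniformly from $\{0,\ldots,Y-1\}$ and put
\[
 a_1=a_1'-y,\qquad a_2=a_2'-(Y-y),\qquad a_i=a_i'\quad(i\ge3).
\]
These are positive integers with sum $N$.

\smallskip\noindent\emph{The primes $p\le P$.}
Digit sums are subadditive. So the two subtractions lower the total digit sum
by at most $s_p(y)+s_p(Y-y)\le3\eta(p-1)\log_pX$. Since (i) fails,
\eqref{eq:smallprimes} gives \eqref{eq:criterion} for every $y$.

\smallskip\noindent\emph{The primes $P<p\le B$.}
Since (ii) fails, for large $X$ we have
\[
 \nu_p(N!/n!)\le\frac v{p-1}+6\log_p\log X\le\frac{L_p}{24}.
\]
The variable $a_1$ takes each residue modulo $p^{L_p}$ with probability at
most $2p^{-L_p}$, and a uniform digit exceeds $p/2$ with probability at least
$1/3$. Apply External Lemma~\ref{lem:mcd} to the at least $L_p/4$ places
supplied by the failure of (iii). With probability $1-O(e^{-L_p/72})$, the
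digit of $a_1$ exceeds that of $N$ in at least $L_p/24$ places. Each such
place contributes to the left side of \eqref{eq:carries}. The failure
probabilities sum to $o(1)$.

\smallskip\noindent\emph{The primes $p>B$.}
Only the $O_c((\log X)^2)$ primes dividing $N!/n!$ matter. Such a prime
divides exactly one factor $n+j$ with $1\le j\le v$, and
$N\bmod p^l=v-j<v$ for $1\le l\le\nu_p(n+j)$. Thus \eqref{eq:carries} holds
unless $a_1\bmod p<v$. This event has probability at most $v/B+v/Y$, and
again the sum is $o(1)$.

\smallskip
Some $y$ therefore satisfies the criterion at every prime.
\end{proof}

\section{Entropy saturation for the shift in several bases}
\label{sec:saturation}

\subsection{The system}

Put $\alpha=(1/\log q)_{q\in\cQ}$, and let $K$ be the closure of the image of
$\R\alpha$ in $\T^{\cQ}$. It is a subtorus, of dimension $\kappa$ say. We
call its points \emph{phases}, represent them in $[0,1)^{\cQ}$, and write
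$d\phi$ for Haar measure. In this representation $K$ lies in finitely many
translates of its tangent space. Each coordinate $\phi_q$ is uniformly
distributed.

The tangent space is rational and contains $\alpha$. It therefore contains a
rational vector $\xi$ with no zero coordinate, which we fix. Define linear
maps of $\V$ by
\[
 \Lambda_\phi z=(q^{\phi_q}z_q)_q,\qquad Az=\bigl((\xi_q\log q)z_q\bigr)_q.
\]
By multiplicative independence, the $r$ numbers $\xi_q\log q$ are distinct.

Let $\Sigma=\prod_q(\{0,\ldots,q-1\}^k)^{\N}$ and $\Omega=K\times\Sigma$.
Reading the $q$-th sequence as a base-$q$ expansion gives a continuous map
$w:\Sigma\to[0,1]^{kr}\subset\V$. We use the same letter for its reduction to
$\Y$. Put
\[
 Z=\Lambda_\phi w\in\V,\qquad
 \sigma=\Bigl(\sum_{i=1}^kw_{q,i}\bmod1\Bigr)_q\in\T^{\cQ}.
\]
For $t\ge0$, let $S_t:\Omega\to\Omega$ add $t\alpha$ to $\phi$ and delete the
first $\floor{\phi_q+t/\log q}$ letters of the $q$-th sequence. Let $W_t$ be
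the tuple of deleted words. Then $S_{t+s}=S_s\circ S_t$, and the following
facts are immediate from the definitions.
\begin{enumerate}[label=(D\arabic*)]
\item Each of $W_t$ and $[w]_t$ determines the other up to $O(1)$
possibilities. Given $\phi$, the same is true of $W_t$ and $[Z]_t$.
\item Given $\phi$, knowing $W_{t+s}$ is the same as knowing
$(W_t,W_s\circ S_t)$. The vector $e^tZ-Z\circ S_t$ is a function of
$(\phi,W_t)$.
\end{enumerate}

Call $M\ge1$ \emph{admissible} if $M\mathbf h\cdot\alpha\notin\Z$ for every
$\mathbf h\in\Z^{\cQ}$ with $\mathbf h\cdot\alpha\ne0$. This excludes only
countably many $M$. Fix an admissible $M$ and put $T=S_M$. Rotation by
$M\alpha$ is uniquely ergodic on $K$, so $\phi$ is Haar distributed under
every $T$-invariant probability measure.

In this section $t$ and $m$ are multiples of $M$, and
$\Av_\ell u_t=\ell^{-1}\sum_{0\le j<\ell}u_{jM}$. If $u_0$ and the increments
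$u_{t+M}-u_t$ are bounded, then telescoping gives
\begin{equation}\label{eq:telescope}
 \Av_\ell(u_{t+m}-u_t)=m\,\frac{u_{\ell M}}{\ell M}+o(1)
 \qquad(\ell\to\infty,\ m\text{ fixed}).
\end{equation}

\subsection{Entropy along and across a subspace}

For a subspace $V\subset\V$ and a probability measure $\mu$ on $\Omega$, put
\[
 b_t(V)=b_t(V;\mu)=\HH_\mu(W_t\mid\phi,[Z^V]_t).
\]
In particular $b_t(\V)=\HH(W_t\mid\phi)$. By (D1),
\begin{equation}\label{eq:split}
 \HH([Z^V]_t\mid\phi)=b_t(\V)-b_t(V)+O(1).
\end{equation}
By (D2), for every $L\ge0$,
\begin{equation}\label{eq:shift}
 \HH_\mu(W_{t+m}\mid\phi,W_t,[Z^V]_{t+L})
 \le\HH_{S_t\mu}(W_m\mid\phi,[Z^V]_L)+O(1).
\end{equation}
Taking $L=m$ and using the chain rule, we get
\begin{equation}\label{eq:subadditive}
 b_{t+m}(V;\mu)\le b_t(V;\mu)+b_m(V;S_t\mu)+O(1).
\end{equation}
These constants are uniform in $V$, because orthogonal projections are
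$1$-Lipschitz.

Now let $\mu$ be $T$-invariant. By subadditivity the limits
\[
 \beta(V)=\lim_{t\to\infty}\frac{b_t(V)}t,
 \qquad
 h(V)=\lim_{t\to\infty}\frac{\HH([Z^V]_t\mid\phi)}t=\beta(\V)-\beta(V)
\]
exist, and
\begin{equation}\label{eq:oneblock}
 M\beta(V)\le b_M(V)+O(1).
\end{equation}
Thus $\beta(V)$ measures entropy along $V$, and $h(V)$ measures entropy across
$V$. Put $f(V)=h(V)+\dim V$. Counting cubes shows that $h$ is nonincreasing
and $f$ is nondecreasing under inclusion. In particular $f\le f(\V)=kr$.
Next, $Z^{V\cap V'}$ is a linear function of $(Z^V,Z^{V'})$, while $Z^{V+V'}$
is a linear function of either one. The submodularity of entropy therefore
gives
\begin{equation}\label{eq:submodular}
 h(V\cap V')+h(V+V')\le h(V)+h(V').
\end{equation}

\begin{lemma}[Stability of the rates]\label{lem:rates}
Let $\mu$ be $T$-invariant and let $V\subset\V$ be a subspace.
\begin{enumerate}
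\item One has $\II_\mu([w]_t;\phi)=o(t)$. Also $\beta(V)$ is the average of
its values on the ergodic components of $\mu$.
\item One has $\beta(V)=\lim_{t\to\infty}t^{-1}\HH(W_t\mid\phi,Z^V)$.
\item Suppose that $\mu$ is ergodic, and that $\mu'$ is a probability measure
with bounded density with respect to $\mu$. Then
$\II_{\mu'}([w]_t;\phi)=o(t)$, and
\[
 \limsup_{\ell\to\infty}\Av_\ell\,b_m(V;S_t\mu')\le b_m(V;\mu),
 \qquad
 \lim_{t\to\infty}\frac{b_t(V;\mu')}t=\beta(V).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal I$ be the $\sigma$-algebra of $T$-invariant sets, and fix
$m$. By martingale convergence there are $L$ and a finite
$\mathcal I$-measurable partition $\mathcal J$ with
$\HH(W_m\mid[\phi]_L,\mathcal J)\le\HH(W_m\mid\phi,\mathcal I)+1$. The
sequence $([\phi+jm\alpha]_L)_{0\le j<\ell}$ takes only $O_L(\ell^r)$ values.
Conditioning on this sequence and on $\mathcal J$ gives
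\[
 \HH(W_{\ell m})\le\ell\bigl(\HH(W_m\mid\phi,\mathcal I)+1\bigr)+o(\ell).
\]
Hence
$\limsup_t\HH(W_t)/t\le\liminf_m\HH(W_m\mid\phi,\mathcal I)/m$, and so
$\II(W_t;\phi,\mathcal I)=o(t)$. With (D1) this proves the first claim. The
difference between $b_t(V;\mu)$ and its average over the ergodic components
is
\[
 \II(W_t;\mathcal I\mid\phi,[Z^V]_t)\le\II(W_t;\mathcal I\mid\phi)+O(1)=o(t).
\]
The second claim follows by bounded convergence.

(ii) Clearly $\HH(W_m\mid\phi,Z^V)\le b_m(V)$. Conversely, the chain rule and
\eqref{eq:shift} give
\[
 b_{\ell m}(V)-O(L+1)\le\HH(W_{\ell m}\mid\phi,[Z^V]_{\ell m+L})
 \le\ell\bigl(\HH(W_m\mid\phi,[Z^V]_L)+O(1)\bigr).
\]
Divide by $\ell$, let $\ell\to\infty$, and then let $L\to\infty$. We obtain
$m\beta(V)\le\HH(W_m\mid\phi,Z^V)+O(1)$.

(iii) Write $\mu=\theta\mu'+(1-\theta)\mu''$ with $0<\theta\le1/2$, so that
$\mu''$ also has bounded density. By (E2),
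$\theta\,\II_{\mu'}([w]_t;\phi)\le\II_\mu([w]_t;\phi)+\log2=o(t)$.

Let $\iota=-\log\mu(W_m\mid\phi,[Z^V]_m)$. By (E3),
$b_m(V;S_t\mu')\le\int\iota\circ S_t\,d\mu'$. The $L^1$ ergodic theorem now
gives the first displayed assertion. Average \eqref{eq:subadditive} for
$\mu'$, use \eqref{eq:telescope}, and let $m\to\infty$. This gives
$\limsup b_t(V;\mu')/t\le\beta(V)$. The same bound holds for $\mu''$. Since
\[
 b_t(V;\mu)\le\theta b_t(V;\mu')+(1-\theta)b_t(V;\mu'')+\log2,
\]
the matching lower bound follows.
\end{proof}

\subsection{Differentiating along the phase}

Moving $\phi$ in the direction $\xi$, with the digits fixed, moves
$(\phi,Z^V)$ in the direction $(\xi,(AZ)^V)$. By Lemma~\ref{lem:rates}(i) the
digits say almost nothing about the fine position of $\phi$, so there is full
entropy in this direction. If two such directions pass through the same
point, there is also full entropy along their difference. The next proof
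makes this precise.

\begin{proposition}[Two directions]\label{prop:directions}
Let $\mu$ be ergodic. Suppose that $f(V_1)>f(V)$ for every subspace
$V_1\supsetneq V$. Then $h(V\cap A^{-1}V)=h(V)$.
\end{proposition}

\begin{proof}
Put $\Pi=(\phi,Z^V)\in\R^{\cQ}\times\V$ and $\dot Z=(AZ)^V$. It suffices to
show that $\dot Z$ is almost surely a function of $\Pi$. Indeed,
$V\cap A^{-1}V$ is the kernel of $z\mapsto(z^V,(Az)^V)$. So
$(\phi,Z^{V\cap A^{-1}V})$ and $\Pi$ then generate the same $\sigma$-algebra
modulo null sets, and Lemma~\ref{lem:rates}(ii) applies.

Suppose that $\dot Z$ is not a function of $\Pi$. Take two samples of $\mu$
that have the same value of $\Pi$ and are conditionally independent given
that value. The joint law of their values of $\dot Z$ has a point $(y_0,y_1)$
with $y_0\ne y_1$ in its support. For the rest of the proof, implied constants
may depend on $y_0$ and $y_1$, but not on $m$ or $t$.

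Fix $m$, and condition on the event that the two values lie within $e^{-m}$
of $y_0$ and $y_1$ respectively. The two marginals $\mu_0,\mu_1$ have bounded
density with respect to $\mu$. They give $\Pi$ the same law, and
\begin{equation}\label{eq:slope}
 |\dot Z-y_j|<e^{-m}\qquad\mu_j\text{-almost surely}.
\end{equation}
For a subspace $E\subset\R^{\cQ}\times\V$, use this common law to define
\[
 \Gamma_t(E)=\HH([\Pi^E]_{t+m}\mid[\Pi]_t)+m\dim E.
\]
Consider the three lines
\[
 E_0=\R(\xi,y_0),\qquad E_1=\R(\xi,y_1),\qquad E_*=\R(0,y_1-y_0).
\]
We have $E_0\cap E_1=0$ and $E_*\subset E_0+E_1$. The arguments for the
monotonicity and submodularity of $f$ give
\begin{equation}\label{eq:three}
 \Gamma_t(E_*)\le\Gamma_t(E_0+E_1)+O(1)
 \le\Gamma_t(E_0)+\Gamma_t(E_1)-\Gamma_t(0)+O(1).
\end{equation}

\smallskip\noindent\emph{The phase is free.}
Put $\rho_{j,t}=\HH_{\mu_j}([\phi]_{t+m}\mid[\phi]_t,[w]_{t+m})$. For
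$t<\ell M$ we have $\rho_{j,t}\ge u_{t+m}-u_t$, where
$u_t=\HH_{\mu_j}([\phi]_t\mid[w]_{\ell M+m})$. The law of $\phi$ under $\mu_j$
has bounded density on $K$. Hence Lemma~\ref{lem:rates}(iii) gives
$u_{\ell M}=\kappa\ell M+o(\ell)$. By \eqref{eq:telescope},
\begin{equation}\label{eq:free}
 \liminf_{\ell\to\infty}\Av_\ell\,\rho_{j,t}\ge\kappa m.
\end{equation}

\smallskip\noindent\emph{Upper bound for $\Gamma_t(E_*)$.}
Let $t\ge m$. Take two points that satisfy \eqref{eq:slope} and share the
values of
\begin{equation}\label{eq:data}
 [\phi]_t,\qquad[\phi^{\R\xi}]_{t+m},\qquad[w]_{t+m}.
\end{equation}
Their phases differ by $s\xi+O(e^{-t-m})$ for some $s=O(e^{-t})$. By Taylor's
formula and \eqref{eq:slope}, their values of $\Pi$ differ by
\[
 s(\xi,\dot Z)+O(e^{-t-m}+e^{-2t})=s(\xi,y_j)+O(e^{-t-m}).
\]
So, under $\mu_j$, the data \eqref{eq:data} determine $[\Pi]_t$ and
$[\Pi^{E_j}]_{t+m}$ up to $O(1)$ possibilities. Also, given $[\phi]_t$, the
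middle entry of \eqref{eq:data} takes $O(e^{(\kappa-1)m})$ values. Therefore
\begin{align*}
 \Gamma_t(0)-\Gamma_t(E_j)+m
 &=\HH([\Pi]_{t+m}\mid[\Pi]_t,[\Pi^{E_j}]_{t+m})+O(1)\\
 &\ge\HH_{\mu_j}([\phi]_{t+m}\mid[\phi]_t,[\phi^{\R\xi}]_{t+m},[w]_{t+m})-O(1)\\
 &\ge\rho_{j,t}-(\kappa-1)m-O(1).
\end{align*}
Inserting this in \eqref{eq:three} gives
\[
 \Gamma_t(E_*)\le\Gamma_t(0)+2\kappa m-\rho_{0,t}-\rho_{1,t}+O(1).
\]
The pair $([\phi]_t,[w]_t)$ determines $[Z^V]_t$ up to $O(1)$ possibilities.
Hence, by \eqref{eq:split} and Lemma~\ref{lem:rates}(iii),
\[
 \HH([\Pi]_t)\le\kappa t+\HH_{\mu_0}([Z^V]_t\mid\phi)
 +\II_{\mu_0}([w]_t;\phi)+O(1)=(\kappa+h(V))t+o(t).
\]
Since $\Gamma_t(0)=\HH([\Pi]_{t+m})-\HH([\Pi]_t)$, we conclude from
\eqref{eq:telescope} and \eqref{eq:free} that
\begin{equation}\label{eq:Gupper}
 \limsup_{\ell\to\infty}\Av_\ell\,\Gamma_t(E_*)\le(\kappa+h(V))m+O(1).
\end{equation}

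\smallskip\noindent\emph{Lower bound for $\Gamma_t(E_*)$.}
The vector $y_1-y_0$ is a nonzero element of $V^\perp$. Put
$V_1=V+\R(y_1-y_0)$, so that $\Pi^{E_*}=(\phi,Z^{V_1})$. The chain rule and
further conditioning give
\[
 \Gamma_t(E_*)\ge m+\rho_{0,t}+\HH_{\mu_0}([Z^{V_1}]_{t+m}\mid\phi,W_t)-O(1).
\]
The last entropy is at least the mutual information between
$[Z^{V_1}]_{t+m}$ and $W_{t+m}$ given $(\phi,W_t)$. By \eqref{eq:shift}, that
is at least
\[
 b_{t+m}(\V;\mu_0)-b_t(\V;\mu_0)-b_m(V_1;S_t\mu_0)-O(1).
\]
Now \eqref{eq:telescope}, \eqref{eq:free} and Lemma~\ref{lem:rates}(iii) yield
\begin{equation}\label{eq:Glower}
 \liminf_{\ell\to\infty}\Av_\ell\,\Gamma_t(E_*)
 \ge(1+\kappa+\beta(\V))m-b_m(V_1;\mu)-O(1).
\end{equation}

Compare \eqref{eq:Gupper} with \eqref{eq:Glower}, divide by $m$, and let
$m\to\infty$. The result is $1+h(V_1)\le h(V)$. This says that
$f(V_1)\le f(V)$, contrary to the hypothesis.
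\end{proof}

\begin{theorem}[Saturation]\label{thm:saturation}
Let $\mu$ be an ergodic $T$-invariant probability measure such that
\begin{enumerate}[label=(\alph*)]
\item $(\phi,\sigma)$ is Haar distributed on $K\times\T^{\cQ}$;
\item $\beta(U')<\beta(U)$ for every proper subspace $U'$ of $U$.
\end{enumerate}
Then $h(U)=D$.
\end{theorem}

\begin{proof}
Choose $V\supset U$ maximal subject to $f(V)=f(U)$, and put
$V'=V\cap A^{-1}V$. Proposition~\ref{prop:directions} gives $h(V')=h(V)$. The
space $V'+U$ lies between $V'$ and $V$, so $h(V'+U)=h(V)$. It also lies
between $U$ and $V$, so $f(V'+U)=f(V)$. Hence it has the same dimension as
$V$, and $V'+U=V$.

Now \eqref{eq:submodular} gives $h(V'\cap U)\le h(U)$, that is,
$\beta(V'\cap U)\ge\beta(U)$. By (b) we have $U\subset V'$. Thus $V'=V$, which
means that $V$ is invariant under $A$.

The $r$ factors of $\V$ are the eigenspaces of $A$. So $V$ contains the
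projection of $U$ to each factor, and hence contains
$\widehat U=(\R^k_0)^{\cQ}$. Given $\phi$, the cube $[Z^{\widehat U}]_t$
determines $\sigma$ to within $O(e^{-t})$. By (a), $h(\widehat U)\ge r$.
Therefore
\[
 kr\ge f(U)=f(V)\ge f(\widehat U)\ge r+r(k-1)=kr.\qedhere
\]
\end{proof}

\begin{corollary}[Independent columns]\label{cor:product}
Let the $\pi_q$ be as in Theorem~\ref{thm:digits}, and let
$\mu_\pi=d\phi\times\prod_q\pi_q^{\N}$. Then
\[
 \HH_{\mu_\pi}([Z^U]_s\mid\phi)=Ds+o(s)
\]
as $s\to\infty$ through the reals. Moreover, if any $T$-invariant measure
satisfies {\rm(a)}, then so do almost all of its ergodic components.
\end{corollary}

\begin{proof}
The measure $\mu_\pi$ is invariant. Take test functions $\chi\psi$ and
$\chi'\psi'$, where $\chi,\chi'$ depend on $\phi$ and $\psi,\psi'$ depend on
finitely many digits. For large $j$ their correlation under $T^j$ is
\[
 \int\chi(\phi)\chi'(\phi+jM\alpha)\,d\phi\int\psi\int\psi',
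\]
whose Ces\`aro limit is the product of the four integrals. So $\mu_\pi$ is
ergodic.

The Fourier coefficient of $\sigma_q$ at an integer $u\ne0$ is
$\prod_{j\ge1}\E_{\pi_q}e(uq^{-j}\sum_id_i)$. The factor indexed by the least
$j$ with $q^j\nmid u$ vanishes. This proves (a) for $\mu_\pi$. The map
$(\phi,\sigma)$ is a factor map, so Haar measure is ergodic for the factor
system. An ergodic measure is not a nontrivial mixture of invariant measures,
and the last assertion follows.

By \eqref{eq:submodular}, the subspaces $U'\subset U$ with $h(U')=h(U)$ are
closed under intersection. Let $U_0$ be the least one. It is nonzero, because
\eqref{eq:budget} gives
\[
 h(0)=\sum_q\frac{\HH(\pi_q)}{\log q}=kr-\sum_q\cost(\pi_q)>D\ge h(U).
\]
If $k=2$, then $U$ is a line and $U_0=U$. If $k\ge3$, the symmetry of the
$\pi_q$ makes $U_0$ invariant under permutations of the $k$ coordinates.
These act irreducibly on $\R^k_0$, so again $U_0=U$. Thus (b) holds, and
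$h(U)=D$. Monotonicity in $s$ extends the asymptotic from multiples of $M$ to
all real $s$.
\end{proof}

\section{Correcting one block of digits}\label{sec:block}

Assume the hypotheses of Theorem~\ref{thm:digits}. A bounded lower
semicontinuous function is an increasing limit of Lipschitz functions. After
an affine rescaling we may therefore assume, in this section and the next,
that each $F_q$ is Lipschitz with values in $[0,1]$.

For $M\ge\max_q\log q$ put $N_q=\floor{M/\log q}$, and for $w\in\Y$ put
$\Phi_q(w)=\sum_{0\le l<N_q}F_q(q^lw_q)$. Define the open set
\[
 \cG(\eps)=\Bigl\{w\in\Y:\ \Phi_q(w)>
 \Bigl(\int F_q\,d\lambda_{\pi_q}-\eps\Bigr)N_q\ \text{for all }q\in\cQ\Bigr\}.
\]
Summing geometric series gives two stability properties.
\begin{enumerate}[label=(S\arabic*)]
\item Moving $w$ by at most $Le^{-M}$ changes $\Phi_q$ by $O_F(L)$.
\item Adding $dq^{-j}$ to one coordinate of $w_q$, where $d\in\Z$ and
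$|d|<q$, changes $\Phi_q$ by $O_F(1)$.
\end{enumerate}
For $L\ge1$ let $B_\phi(L)$ be the image in $\Y$ of the plate
\[
 \{\Lambda_\phi^{-1}u+z:\ u\in U,\ |u|\le L,\ z\in\V,\ |z|\le Le^{-M}\}.
\]
This set is symmetric and has measure $\asymp_Le^{-DM}$. Also
$B_\phi(L)+B_\phi(L')=B_\phi(L+L')$.

\begin{lemma}[Most positions can be corrected]\label{lem:cover}
Fix $\eps>0$, and let $\upsilon(\phi)$ be the measure of
$\Y\setminus(\cG(\eps)+B_\phi(1))$. Then $\int\upsilon(\phi)\,d\phi\to0$ as
$M\to\infty$.
\end{lemma}

\begin{proof}
First let the digits have law $\prod_q\pi_q^{\N}$. By the ergodic theorem,
$w\in\cG(\eps/2)$ with probability $1-o(1)$. For each $\phi$ the variable
$[(\Lambda_\phi w)^U]_M$ takes $O(e^{DM})$ values. By
Corollary~\ref{cor:product} and Markov's inequality, its entropy is
$DM-o(M)$, uniformly for $\phi$ outside a set of measure $o(1)$.

Fix such a $\phi$. The variable must take at least $e^{DM-o(M)}$ values on the
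event $w\in\cG(\eps/2)$. So this event contains $e^{DM-o(M)}$ points around
which the plates with $L=1$ are disjoint in $\V$. These plates lie in a
bounded region. Hence
\[
 \mathcal A=\cG(\eps/2)+B_\phi(1)
\]
has measure at least $e^{-o(M)}$ in $\Y$.

Now let $w$ be uniform on $\Y$, and consider the first $N_q$ base-$q$ digits
of each coordinate $w_{q,i}$. These are $\asymp M$ independent variables. Let
$\Delta(w)$ be the least number of them in which $w$ differs from a point of
$\mathcal A$. Since $\mathbb P(\Delta=0)\ge e^{-o(M)}$, External
Lemma~\ref{lem:mcd} forces $\E\Delta=o(M)$. Thus $\Delta(w)=o(M)$ outside a
set of measure $o(1)$.

Each such $w$ equals $w'+b+z$ with $w'\in\cG(\eps/2)$ and $b\in B_\phi(1)$,
where $z$ is a sum of $o(M)$ terms as in (S2) and one term of size
$O(e^{-M})$. By (S1) and (S2), $w'+z\in\cG(\eps)$ for large $M$.
\end{proof}

We now keep only boundedly many destinations on each plate. The resulting
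count will be compared with an entropy in the next section.

\begin{proposition}[A small set of destinations]\label{prop:net}
Fix $\eps>0$. There is $C_1=C_1(k,\cQ)$ such that, for every large $M$, there
are finite sets $\cC(\phi)\subset\Y$, depending only on $[\phi]_M$, with the
following properties.
\begin{enumerate}
\item $\cC(\phi)+B_\phi(C_1)=\Y$.
\item $|\cC(\phi)|\ll e^{DM}$, and each translate of $B_\phi(L)$ contains
$O_L(1)$ points of $\cC(\phi)$.
\item $\int|\cC(\phi)\setminus\cG(\eps)|\,d\phi=o(e^{DM})$ as $M\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each cube $[\phi]_M$ choose a phase $\phi_0\in K$ at which $\upsilon$ is at
most its mean over the cube. If the cube has measure zero, choose any phase
in it. Write $B=B_{\phi_0}$, and take a maximal family of points $c$ for which
the sets $c+B(1)$ are disjoint. There are $O(e^{DM})$ of them, and the sets
$c+B(2)$ cover $\Y$.

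If $c+B(2)$ meets $\cG(\eps)$, replace $c$ by a point of the intersection.
Otherwise keep $c$. In the second case $c+B(1)$ is disjoint from
$\cG(\eps)+B(1)$, so this case occurs $O(\upsilon(\phi_0)e^{DM})$ times. Let
$\cC$ be the resulting set. Then (iii) follows from Lemma~\ref{lem:cover}, and
$\cC+B(4)=\Y$.

If a point of $\cC$ lies in $x+B(L)$, then the set $c+B(1)$ from which it came
lies in $x+B(L+3)$. Comparing measures gives (ii) at $\phi_0$. Finally, for
$\phi$ in the same cube, $B_\phi(L)\subset B(O(L))$ and
$B(L)\subset B_\phi(O(L))$. This gives (i) and (ii) at $\phi$.
\end{proof}

\section{The randomized construction}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:digits}]
Fix $\eps,\delta\in(0,1)$. We choose $R\ge2$ large in terms of $\delta$, and
then an admissible $M\ge\log R$ large in terms of all the preceding data. We
show that the proportion of $N\in[X,2X)$ for which the conclusion fails, with
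$5\eps$ in place of $\eps$, is at most $2\delta/\eps+o(1)$. Since $\delta$ and
$\eps$ are arbitrary, this proves the theorem.

\smallskip\noindent\emph{The process.}
For $x\in\R^k$ and $j\ge0$ put
\[
 \phi^{(j)}=-jM\alpha\in K,\qquad
 w_j(x)=\bigl(q^{-\ceil{jM/\log q}}x\bmod1\bigr)_q\in\Y.
\]
Let $\omega_j(x)\in\Omega$ consist of $\phi^{(j)}$ and the standard expansions
of $w_j(x)$. Since $\phi^{(j)}_q=\ceil{jM/\log q}-jM/\log q$, we have
\[
 T\omega_j(x)=\omega_{j-1}(x),\qquad
 w_j(x+e^{jM}y)=w_j(x)+\Lambda_{\phi^{(j)}}^{-1}(y,\ldots,y).
\]
Put $J=\floor{(\log X)/M}-1$ and
\[
 \mathcal Z=\{\zeta\in\R^k_0\cap(4C_1+5)\Z^k:\ |\zeta|\le R\},
 \qquad\text{so that}\quad|\mathcal Z|\gg R^{k-1}.
\]
Choose $N$ uniformly from the integers in $[X,2X)$, and choose
$\zeta_J,\ldots,\zeta_1$ uniformly from $\mathcal Z$, all independently. Start
from $x_J=(N/k,\ldots,N/k)$. Given $x_j$, Proposition~\ref{prop:net}(i)
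supplies $y_j\in\R^k_0$ with $|y_j|\le C_1$ such that $w_j(x_j+e^{jM}y_j)$ is
within $C_1e^{-M}$ of $\cC(\phi^{(j)})$. Fix such a choice as a function of
$j$ and $x_j$, and put
\[
 x_{j-1}=x_j+e^{jM}y_j+e^{(j-1)M}\zeta_j.
\]
Every $x_j$ has coordinate sum $N$. As $R\le e^M$,
\begin{equation}\label{eq:drift}
 |x_0-x_j|\le2(C_1+1)e^{jM}.
\end{equation}

Let $\mu_X$ be the law of $\omega_j(x_0)$, where $j$ is uniform on
$\{1,\ldots,J\}$. It suffices to prove the claimed bound along any sequence
$X\to\infty$ on which $\mu_X$ converges weakly, say to $\mu$. The phases
$\phi^{(j)}$ equidistribute in $K$, so $\phi$ is Haar distributed under $\mu$.
Hence $T$ is continuous $\mu$-almost everywhere. Since $T\mu_X-\mu_X\to0$, the
measure $\mu$ is $T$-invariant.

By construction and \eqref{eq:drift}, $\mu_X$-almost every point satisfies
\begin{equation}\label{eq:support}
 w\equiv c+\Lambda_\phi^{-1}u+z\pmod1,\quad
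 c\in\cC(\phi),\quad u\in U,\quad|u|\le C_2Re^{-M},\quad|z|\le C_1e^{-M},
\end{equation}
where $C_2=C_2(k,\cQ)$. This is a closed condition over the interior of each
cube $[\phi]_M$. It therefore holds $\mu$-almost everywhere.

\smallskip\noindent\emph{The coordinate sums are uniform.}
For $0\ne\mathbf h\in\Z^{\cQ}$ put $\psi(\phi)=\sum_qh_qq^{-\phi_q}$. Along a
segment in the direction $\xi$, this is a nontrivial combination of
exponentials with distinct exponents. So $\psi\ne0$ almost everywhere on $K$.
At $\omega_j(x_0)$ we have
$\mathbf h\cdot\sigma\equiv Ne^{-jM}\psi(\phi^{(j)})$. For all $j$ beyond a
bound depending on $\mathbf h$, summing the geometric series over $N$ gives
\[
 |\E\,e(\mathbf h\cdot\sigma)|\ll\frac{e^{-(J-j)M}}{|\psi(\phi^{(j)})|}.
\]
By equidistribution of the phases, this is $o(1)$ for all but $o(J)$ indices
$j$. Thus $\mu$ satisfies hypothesis (a) of Theorem~\ref{thm:saturation}. By
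Corollary~\ref{cor:product}, so does almost every ergodic component.

\smallskip\noindent\emph{A lower bound for the entropy along $U$.}
Let $m=\ell M$ and $j\ge\ell$. Condition on $N,\zeta_J,\ldots,\zeta_{j+1}$, and
consider the conditional law of $\omega_j(x_0)$. Under this law $\phi$ is
constant. The vector $w\in[0,1]^{kr}$ equals $\Lambda_\phi^{-1}(y,\ldots,y)$
plus one of $O(1)$ constant vectors, where $y=e^{-jM}(x_0-x_j)$ is a bounded
element of $\R^k_0$. Hence $Z^U$ takes $O(1)$ values, and $W_m$ confines $y$
to $O(1)$ balls of radius $e^{-m}/3$.

Suppose that two outcomes first differ at $\zeta_i$. By \eqref{eq:drift} and
the spacing of $\mathcal Z$, their values of $x_0$ are at least $e^{(i-1)M}$
apart. It follows that $W_m$ determines $(\zeta_j,\ldots,\zeta_{j-\ell+1})$ up
to $O(1)$ possibilities. The conditional law therefore has
$b_m(U)\ge\ell\log|\mathcal Z|-O(1)$. By concavity,
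\[
 \liminf_Xb_m(U;\mu_X)\ge\ell\log|\mathcal Z|-O(1).
\]

To pass to the limit, choose $z_0\in\V$ such that $Z^U+z_0$ avoids the
boundaries of dyadic cubes $\mu$-almost surely. For fixed $L$, the variables
$W_m$, $[\phi]_L$ and $[Z^U+z_0]_m$ take finitely many values and are
continuous $\mu$-almost everywhere. Hence
\[
 \HH_\mu(W_m\mid[\phi]_L,[Z^U+z_0]_m)
 =\lim_X\HH_{\mu_X}(W_m\mid[\phi]_L,[Z^U+z_0]_m)
 \ge\ell\log|\mathcal Z|-O(1).
\]
Letting $L\to\infty$ gives $b_m(U;\mu)\ge\ell\log|\mathcal Z|-O(1)$. Letting
$\ell\to\infty$ then gives
\begin{equation}\label{eq:alonglower}
 M\beta(U;\mu)\ge(k-1)\log R-O(1).
\end{equation}

\smallskip\noindent\emph{An upper bound along subspaces of $U$.}
Let $\mu'$ be an ergodic component of $\mu$ on which \eqref{eq:support} holds,
and let $U'\subset U$ be a subspace. Fix $\phi$ and $[Z^{U'}]_M$. In
\eqref{eq:support}, the vector $\tilde c=w-\Lambda_\phi^{-1}u-z$ is a bounded
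lift of $c$, and $(\Lambda_\phi\tilde c)^U$ is known to within $O(e^{-M})$. So
$c$ lies in a known translate of $B_\phi(O(1))$. By
Proposition~\ref{prop:net}(ii), there are $O(1)$ choices for $\tilde c$.

Given $\tilde c$, the vector $u^{U'}$ is known to within $O(e^{-M})$. Since
$|u|\ll Re^{-M}$, this leaves $O(R^{\dim U'})$ choices for $W_M$. By
\eqref{eq:oneblock} there is $C_3=C_3(k,\cQ)$ with
\begin{equation}\label{eq:alongupper}
 M\beta(U';\mu')\le(\dim U')\log R+C_3\qquad(U'\subset U).
\end{equation}

In particular the quantity $(k-1)\log R+C_3-M\beta(U;\mu')$ is nonnegative.
Its mean over the components is $O(1)$, by \eqref{eq:alonglower} and
Lemma~\ref{lem:rates}(i). Whenever it is less than $\log R$, inequality
\eqref{eq:alongupper} gives hypothesis (b) of Theorem~\ref{thm:saturation}. By
Markov's inequality, (b) fails only on components of total weight
$O(1/\log R)$. We choose $R$ so that this weight is at most $\delta$. The
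choice does not depend on $M$.

\smallskip\noindent\emph{Failed corrections are rare.}
Let $\mu'$ be a component that satisfies (a), (b) and \eqref{eq:support}.
Theorem~\ref{thm:saturation} gives $\beta(\V;\mu')\ge h(U;\mu')=D$. So, by
\eqref{eq:oneblock},
\begin{equation}\label{eq:blockentropy}
 \HH_{\mu'}(W_M\mid\phi)\ge DM-O(1).
\end{equation}
By Proposition~\ref{prop:net}(iii) there is a positive
$\vartheta=\vartheta(M)\to0$ such that
$|\cC(\phi)\setminus\cG(\eps)|\le\vartheta e^{DM}$ outside a set of phases of
measure at most $\vartheta$. Let $\mathcal B$ be the event that $\phi$ is
outside that set and $w\notin\cG(2\eps)$.

If $M$ is large, (S1) shows that on $\mathcal B$ the point $c$ in
\eqref{eq:support} is not in $\cG(\eps)$. Given $\phi$, the variable $W_M$
therefore takes $O(\vartheta R^{k-1}e^{DM})$ values on $\mathcal B$, and
$O(R^{k-1}e^{DM})$ values in all. Hence
\[
 \HH_{\mu'}(W_M\mid\phi)\le DM+O(\log R)-\mu'(\mathcal B)\log(1/\vartheta).
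\]
Comparison with \eqref{eq:blockentropy} gives
\[
 \mu'(w\notin\cG(2\eps))\le\vartheta+
 O\!\left(\frac{\log R}{\log(1/\vartheta)}\right)\le\delta
\]
for large $M$. Thus $\mu(w\notin\cG(2\eps))\le2\delta$. Since $\cG(2\eps)$ is
open, it follows that
\[
 \mu_X(w\notin\cG(2\eps))\le2\delta+o(1).
\]

\smallskip\noindent\emph{Return to the integers.}
By Markov's inequality, outside a proportion $2\delta/\eps+o(1)$ of the values
of $N$, some outcome has $w_j(x_0)\in\cG(2\eps)$ for at least $(1-\eps)J$
indices $j$. The sum $\Phi_q(w_j(x_0))$ consists of the terms $F_q(x_0/q^l)$
with
\[
 \ceil{jM/\log q}-N_q<l\le\ceil{jM/\log q}.
\]
For $1\le j\le J$ these ranges are disjoint and lie in $[1,\log_qX]$. Also
$JN_q\ge(1-\eps)\log_qX$ when $M$ and $X$ are large. Since $0\le F_q\le1$,
\[
 \sum_{1\le l\le\log_qX}F_q(x_0/q^l)
 \ge\left(\int F_q\,d\lambda_{\pi_q}-4\eps\right)\log_qX.
\]
Choose $\mathbf a\in\Z^k$ with coordinate sum $N$ and $|\mathbf a-x_0|=O(1)$.
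This changes the left side by $O_F(1)$. Finally, \eqref{eq:drift} gives
$a_i=N/k+O(Xe^{-M}+1)$, so $a_i\ge X/(2k)$ when $M$ and $X$ are large.
\end{proof}

\section{Entropy allocation}\label{sec:allocation}

This section proves \eqref{eq:values}, using column laws in the bases
$2,3,5$ themselves. We use the digit distributions in the following table.
The last column is rounded down.

\begin{center}
\small
\begin{tabular}{@{}lllll@{}}
\toprule
Name & $p$ & Probabilities of $0,\ldots,p-1$ & Mean & $\HH/\log p$\\
\midrule
$\tau_3$ & $3$ & $(0.08,\ 0.25,\ 0.67)$ & $1.59$ & $0.743$\\
$\tau_5$ & $5$ & $(0.14,\ 0.16,\ 0.20,\ 0.23,\ 0.27)$ & $2.33$ & $0.982$\\
\midrule
$\tau_3'$ & $3$ & $(0.115,\ 0.265,\ 0.62)$ & $1.505$ & $0.8164$\\
$\tau_5'$ & $5$ & $(0.15,\ 0.17,\ 0.19,\ 0.23,\ 0.26)$ & $2.28$ & $0.9876$\\
\midrule
$\tau_2''$ & $2$ & $(0.0344,\ 0.9656)$ & $0.9656$ & $0.2159$\\
$\tau_3''$ & $3$ & $(0.105,\ 0.259,\ 0.636)$ & $1.531$ & $0.7958$\\
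$\tau_5''$ & $5$ & $(0.154,\ 0.174,\ 0.198,\ 0.222,\ 0.252)$ & $2.244$ & $0.9906$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}[Two constructions]\label{lem:laws}
Let $\tau$ be a distribution on $\{0,\ldots,p-1\}$ with mean $\bar\tau$, and
put $\hat\tau(u)=\sum_d\tau(d)e(ud/p)$.
\begin{enumerate}
\item Appending an independent coordinate of law $\tau$ to a column law in
base $p$ gives a column law. The gain increases by $\bar\tau/\log p$, and the
cost by $1-\HH(\tau)/\log p$.
\item If $\sum_{u=1}^{p-1}|\hat\tau(u)|^k\le\delta$ with $0<\delta<1$, there
is a column law with entropy at least $(k-\delta)\HH(\tau)$ and with
$\E\sum_id_i\ge(k-\delta)\bar\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions. For (ii), start with $k$ independent
digits of law $\tau$, and let $\rho$ be the law of their sum modulo $p$.
Fourier inversion gives $\rho\le(1+\delta)/p$. Hence
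$\rho'=(1/p-(1-\delta)\rho)/\delta$ is a probability distribution. With
probability $\delta$, draw an independent residue from $\rho'$ and reset $d_k$
so that the sum has that residue. The sum is now uniform modulo $p$. The first
$k-1$ digits are never altered, and the last is unaltered with probability at
least $1-\delta$. The bound on the mean follows, and the bound on the entropy
follows by concavity.
\end{proof}

\begin{proposition}[Values of the constants]\label{prop:values}
The relations \eqref{eq:values} hold.
\end{proposition}

\begin{proof}
Let $\pi_2$ give mass $1/2$ to $(1,\ldots,1)$, and mass $1/(2k)$ to each
binary vector with exactly one zero. This is a column law with
\[
 \gain(\pi_2)=\frac{k-1}{\log2},\qquad
 \cost(\pi_2)=k-1-\tfrac12\log_2k.
\]
To prove that $\gamma_k=(k-1)/\log2$, it therefore suffices to find column
laws $\pi_3,\pi_5$ with
\begin{equation}\label{eq:need}
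 \E_{\pi_p}\sum_id_i\ge(k-1)\log_2p+\frac{p-1}2\quad(p=3,5),
 \qquad
 \cost(\pi_3)+\cost(\pi_5)<\tfrac12\log_2k.
\end{equation}

\smallskip\noindent\emph{The cases $2\le k\le5$.}
Take one uniform digit and $k-1$ independent digits of law $\tau_p$. The first
condition holds because $1.59>\log_23$ and $2.33>\log_25$. The total cost is
at most $0.275(k-1)$. For $k=2,3,4,5$ this is below $0.5$, $0.79$, $1$ and
$1.16$ respectively, and hence below $\frac12\log_2k$.

\smallskip\noindent\emph{The cases $k=6,7$.}
By Parseval's identity, $\sum_{u\ne0}|\hat\tau(u)|^2=p\sum_d\tau(d)^2-1$. This
equals $0.40355$ for $\tau_3'$ and $0.04$ for $\tau_5'$. The coefficients come
in conjugate pairs, so in both cases
$\sum_{u\ne0}|\hat\tau(u)|^k\le2(0.202)^{k/2}$. Lemma~\ref{lem:laws}(ii) thus
applies with $\delta=0.02$ for $k=6$ and with $\delta=0.01$ for $k=7$. The
total cost is at most $2k-1.804(k-\delta)$. In each entry below, the left
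number bounds what we achieve and the right number bounds what
\eqref{eq:need} requires.
\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
$k$ & Ternary mean & Quinary mean & Total cost\\
\midrule
$6$ & $8.999>8.925$ & $13.634>13.610$ & $1.213<1.292$\\
$7$ & $10.519>10.510$ & $15.937>15.932$ & $1.391<1.403$\\
\bottomrule
\end{tabular}
\end{center}

\smallskip\noindent\emph{The cases $k\ge8$.}
Take any $c$ and any distributions satisfying \eqref{eq:gammastar}.
Necessarily $c\le1/\log2$. Append $k-7$ independent coordinates with these
distributions to the three column laws just constructed for seven parts. By
Lemma~\ref{lem:laws}(i), each new coordinate adds at least $c$ to every gain
and less than $1$ to the total cost. Hence $\gamma_k\ge6/\log2+(k-7)c$.

Finally, each $\tau_p''$ has mean greater than $1.393\log p$, and their
normalized entropies add up to more than $2.002$. So $\gamma_*>1.393$.
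\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proposition}[Large digit sums at the small primes]\label{prop:small}
Let $k\ge2$ and $0<c<\gamma_k$. There is $\eta\in(0,1/2)$ with the following
property. For every fixed $P\ge5$, all but $o(X)$ integers $N\in[X,2X)$ are
sums of integers $a_1',\ldots,a_k'\ge X/(2k)$ that satisfy
\eqref{eq:smallprimes}.
\end{proposition}

\begin{proof}
Take $\pi_2,\pi_3,\pi_5$ with gains greater than $c$ and total cost less than
$k-1$. Averaging over permutations preserves the gain and does not increase
the cost, so we may take these laws to be symmetric. For $p\ge7$ let $\pi_p$
be uniform on $\{0,\ldots,p-1\}^k$. It has cost zero and gain
$(k-1)(p-1)/(2\log p)$.

The function $(p-1)/\log p$ is increasing, and $3/\log7>1/\log2$. Since
$c<(k-1)/\log2$, there is a single $\eta\in(0,1/2)$ such that
\begin{equation}\label{eq:margin}
 \gain(\pi_p)-5\eta\,\frac{p-1}{\log p}\ge c\qquad\text{for every prime }p.
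\end{equation}

For $p\le P$ let $q=p^m$ be the base of $\pi_p$, and put
\[
 F_q(x)=(p-1)\sum_{i=1}^k\sum_{j=0}^{m-1}\{p^jx_i\}.
\]
This function is bounded and lower semicontinuous on $\T^k$. By
\eqref{eq:fractional}, $\sum_{l\ge1}F_q(\mathbf a/q^l)=\sum_is_p(a_i)$, and
all the terms are nonnegative.

No marginal of a symmetric column law is a point mass. So
$\lambda_{\pi_p}$-almost surely each $x_i$ has a unique expansion, whose
$(j+1)$-st base-$p$ digit is $p\{p^jx_i\}-\{p^{j+1}x_i\}$. Sum this over
$0\le j<m$ and use the invariance of $\lambda_{\pi_p}$ under multiplication by
$q$. We obtain
\[
 \int F_q\,d\lambda_{\pi_p}=\E_{\pi_p}\sum_is_p(d_i).
\]
Theorem~\ref{thm:digits} now gives, for all but $o(X)$ values of $N$, a
splitting with
\[
 \sum_is_p(a_i')\ge\gain(\pi_p)\log X+\left(\tfrac12-\eta\right)(p-1)\log_pX
 \qquad(p\le P).
\]
By \eqref{eq:margin} this implies \eqref{eq:smallprimes}.
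\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The relations \eqref{eq:values} were proved in
Proposition~\ref{prop:values}. Let $0<c<\gamma_k$. Take $\eta$ from
Proposition~\ref{prop:small}, and then $P$ from Lemma~\ref{lem:completion}.
Apply the proposition to $N=n+v+Y$. Since $v+Y=o(X)$, all but $o(X)$ integers
$n\in[X,2X)$ have a splitting of the kind required by the lemma. Hence all but
$o(X)$ of them satisfy
\[
 g_k(n)\ge\floor{c\log X}\ge c\log n-O_c(1).
\]
Summing over dyadic ranges shows that the exceptions have density zero. Since
$c<\gamma_k$ was arbitrary, the bounded error can be absorbed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:average} and Theorem~\ref{thm:sharp}]
Since $g_k\ge0$, Theorem~\ref{thm:main} gives
$\sum_{n\le x}g_k(n)\ge(c-o(1))x\log x$ for every $c<\gamma_k$.
Lemma~\ref{lem:upper} gives the upper bounds, both pointwise and on average.
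For $k\le7$ the lower and upper coefficients agree by \eqref{eq:values}.
\end{proof}

\section{Consequences, comparisons, and further directions}\label{sec:further}

Bloom and Croot \cite[Theorem~1]{BC} constructed integers almost all of whose
digits are small in several sufficiently large bases. For three bases and
digits below half the base, their condition holds for bases of size at least
$10^{94}$. Theorem~\ref{thm:digits} gives the same conclusion under the
condition in their Conjecture~1.

\begin{corollary}[Restricted digits in several bases]\label{cor:graham}
Let $\cQ$ be as in Theorem~\ref{thm:digits}. Let
$\mathcal D_q\subset\{0,\ldots,q-1\}$ be nonempty sets with
$\sum_q\log_q(q/|\mathcal D_q|)<1$, and let $\eps>0$. For all large $X$ there
is an integer $a\in[X/4,2X)$ such that, for every $q\in\cQ$, all but
$\eps\log X$ of its base-$q$ digits lie in $\mathcal D_q$.

Moreover, for every $\eps>0$ there are infinitely many $a$ for which the
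largest divisor of $\binom{2a}a$ composed of the primes $3,5,7$ is at most
$a^\eps$.
\end{corollary}

\begin{proof}
Take $k=2$, and let $\pi_q$ be uniform on
$\mathcal D_q\times\{0,\ldots,q-1\}$. This is a column law of cost
$\log_q(q/|\mathcal D_q|)$. The hypothesis forces $|\mathcal D_q|\ge2$, so the
first marginal of $\lambda_{\pi_q}$ has no atoms. Let $F_q$ be the indicator
of the open set where $x_1\in\bigcup_{d\in\mathcal D_q}(d/q,(d+1)/q)$. Its
integral is $1$. Apply Theorem~\ref{thm:digits} and take $a=a_1$.

For the second statement take $\cQ=\{3,5,7\}$ and
$\mathcal D_p=\{0,\ldots,(p-1)/2\}$. The total cost is $0.974\ldots<1$. This
time let $F_p$ be the indicator of $0<x_1<1/2$, which again has integral $1$.
The claim follows from
$\nu_p\binom{2a}a=\#\{l\ge1:\{a/p^l\}\ge1/2\}$.
\end{proof}

We return to $g_k$ for $k\ge8$. Let $\tau_{p,a}$ be the empirical distribution
of the base-$p$ digits of $a$. The independence heuristic predicts that
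\begin{equation}\label{eq:hypothesis}
 \liminf_{a\to\infty}\sum_{p\le5}\frac{\HH(\tau_{p,a})}{\log p}\ge2,
\end{equation}
because the expected number of integers that miss this bound by a fixed amount
is finite. Statement \eqref{eq:hypothesis} is unproved.

\begin{proposition}[The remaining range]\label{prop:remaining}
Let $k\ge2$.
\begin{enumerate}
\item If \eqref{eq:hypothesis} holds, then
$g_k(n)\le(k\gamma_*+o(1))\log n$ as $n\to\infty$.
\item Suppose instead that, for every $P$ and every $\eps>0$, infinitely many
$a$ satisfy $s_p(a)\ge(1-\eps)\log_2a$ for all $p\le P$. Then
\[
 \limsup_{x\to\infty}\frac1{x\log x}\sum_{n\le x}g_k(n)=\frac{k-1}{\log2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take an optimal tuple and put $S=\sum_i\log a_i$, so that
$\log(n/k)\le S\le k\log n$. Let
$\tau_p=S^{-1}\sum_i(\log a_i)\tau_{p,a_i}$. By concavity and
\eqref{eq:hypothesis}, $\sum_{p\le5}\HH(\tau_p)/\log p\ge2-o(1)$. Mixing in a
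proportion $o(1)$ of the uniform distributions makes this sum exceed $2$. By
the definition of $\gamma_*$, some $p\le5$ therefore has
$\bar\tau_p\le(\gamma_*+o(1))\log p$. For that prime, \eqref{eq:criterion}
gives
\[
 g_k(n)\le\sum_is_p(a_i)=\frac{S\bar\tau_p}{\log p}+O_k(1)
 \le(k\gamma_*+o(1))\log n.
\]

(ii) Fix $0<c_0<1/\log2$. Take $\eta$ from Proposition~\ref{prop:small} for two
parts and the coefficient $c_0$. Take $P$ from Lemma~\ref{lem:completion} for
$c=(k-1)c_0$. There are arbitrarily large $a$ such that, with
$x=a(\log a)^2$, one has $s_p(a)\ge c_0\log x$ for all $p\le P$.

For $a\log a\le X\le x$ and $n\in[X,2X)$, put $a_3'=\cdots=a_k'=a$, and split
$n+v+Y-(k-2)a$ into two parts by Proposition~\ref{prop:small}. Then
\eqref{eq:smallprimes} holds for all but $o(X)$ values of $n$. Hence
$g_k(n)\ge(c-o(1))\log x$ for all but $o(x)$ integers $n\le x$. Let
$c_0\to1/\log2$ and use Lemma~\ref{lem:upper}.
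\end{proof}

\begin{remark}[Sharpness for large $k$]
Since $\gamma_*\le1/\log2$, the relations \eqref{eq:values} give
$\gamma_k\ge(k-1)\gamma_*$ for every $k$. Under \eqref{eq:hypothesis}, the
coefficient in Theorem~\ref{thm:main} is therefore optimal up to an additive
error of at most $\gamma_*$, uniformly in $k$. The hypothesis of (ii) is
incompatible with \eqref{eq:hypothesis} and is presumably false. As far as we
know, however, it has not been refuted even for the numbers $a=2^j-1$.
Stewart's theorem \cite{Stewart} guarantees only about
$\log\log a/\log\log\log a$ non-maximal digits in two bases together.
\end{remark}

\begin{remark}[Quantitative status]
The proof of Theorem~\ref{thm:digits} passes to weak limits and ergodic
components. As written it gives no rate for the exceptional set and no
second-order term.
\end{remark}

\begin{question}
Is $\gamma_k$ the normal and average coefficient for every $k\ge8$? At $k=8$,
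the mean conditions in \eqref{eq:need} force a total cost of about $1.61$,
while only $1.5$ is available. This suggests that the range $k\le7$ in
Theorem~\ref{thm:sharp} cannot be extended.
\end{question}

\begin{question}
Is $g_2(n)=\log_2n+O(\log\log n)$ for almost all $n$?
\end{question}

\appendix

\section{Parameter ledger}

The choices in the proof of Theorem~\ref{thm:main} are made in this order.
\begin{enumerate}
\item The integer $k$, the coefficient $c<\gamma_k$, and the laws
$\pi_2,\pi_3,\pi_5$.
\item The margin $\eta$ in \eqref{eq:margin}, which serves all primes at once.
\item The cutoff $P$ of Lemma~\ref{lem:completion}. It determines $\cQ$ and the
constants $C_1,C_2,C_3$.
\item The accuracy $\eps$ and the Lipschitz minorants of the $F_q$.
\item The tolerance $\delta$ and the perturbation size $R$.
\item The admissible block length $M$.
\item The limit $X\to\infty$.
\end{enumerate}
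Corollary~\ref{cor:product} is a statement about all large real scales, so it
is available before the block length is chosen.

\section{Hypothesis audit}

\begin{enumerate}
\item \emph{Saturation for independent columns.}
In Corollary~\ref{cor:product}, hypothesis (a) comes from the uniformity of the
column sum. Hypothesis (b) comes from \eqref{eq:budget} and symmetry. These two
assumptions are used nowhere else in the proof of Theorem~\ref{thm:digits}.
\item \emph{Saturation for the correction process.}
In Section~\ref{sec:construction}, hypothesis (a) comes from the random choice
of $N$. Hypothesis (b) comes from the perturbations $\zeta_j$, through
\eqref{eq:alonglower} and \eqref{eq:alongupper}. Neither verification assumes
that any correction succeeds.
\item \emph{The splitting theorem.}
In Proposition~\ref{prop:small} the bases are powers of distinct primes, the
laws are symmetric, and the primes $7\le p\le P$ have cost zero. In
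Corollary~\ref{cor:graham} we have $k=2$, so symmetry is not required.
\item \emph{Completion.}
The exceptional set in Lemma~\ref{lem:completion} is defined in terms of $n$
alone. The lemma therefore applies to whichever splitting
Proposition~\ref{prop:small} provides.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AGK} R.~Ahlswede, P.~G\'acs and J.~K\"orner, \emph{Bounds on
conditional probabilities with applications in multi-user communication},
Z. Wahrsch. Verw. Gebiete \textbf{34} (1976), 157--177.

\bibitem{Austin} T.~Austin, \emph{A new dynamical proof of the Shmerkin--Wu
theorem}, arXiv:2009.01292.

\bibitem{BCT} J.~Bennett, A.~Carbery and T.~Tao, \emph{On the multilinear
restriction and Kakeya conjectures}, Acta Math. \textbf{196} (2006), 261--302.

\bibitem{Bloom400} T.~F.~Bloom, \emph{Erd\H{o}s Problem \#400},
\url{https://www.erdosproblems.com/400}.

\bibitem{BC} T.~F.~Bloom and E.~Croot, \emph{Integers with small digits in
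multiple bases}, arXiv:2509.02835.

\bibitem{CS} E.~Corso and P.~Shmerkin, \emph{Dynamical self-similarity,
$L^q$-dimensions and Furstenberg slicing in $\R^d$}, arXiv:2409.04608.

\bibitem{CMS} E.~Croot, H.~Mousavi and M.~Schmidt, \emph{On a conjecture of
Graham on the $p$-divisibility of central binomial coefficients},
Mathematika \textbf{70} (2024).

\bibitem{DS} M.~Drmota and L.~Spiegelhofer, \emph{The joint distribution of
binary and ternary digit sums}, preprint, 2025.

\bibitem{EG} P.~Erd\H{o}s and R.~L.~Graham, \emph{Old and New Problems and
Results in Combinatorial Number Theory}, Monogr. Enseign. Math. \textbf{28},
Geneva, 1980.

\bibitem{EGRS} P.~Erd\H{o}s, R.~L.~Graham, I.~Z.~Ruzsa and E.~G.~Straus,
\emph{On the prime factors of $\binom{2n}{n}$}, Math. Comp. \textbf{29}
(1975), 83--92.

\bibitem{FH} D.-J.~Feng and H.~Hu, \emph{Dimension theory of iterated function
systems}, Comm. Pure Appl. Math. \textbf{62} (2009), 1435--1500.

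\bibitem{Furstenberg} H.~Furstenberg, \emph{Intersections of Cantor sets and
transversality of semigroups}, in Problems in Analysis, Princeton Univ. Press,
1970, 41--59.

\bibitem{Hochman} M.~Hochman, \emph{On self-similar sets with overlaps and
inverse theorems for entropy in $\R^d$}, arXiv:1503.09043.

\bibitem{HS} M.~Hochman and P.~Shmerkin, \emph{Local entropy averages and
projections of fractal measures}, Ann. of Math. (2) \textbf{175} (2012),
1001--1059.

\bibitem{Jelinek} P.~Jelinek, \emph{Ratio of sum of digits functions in two
bases}, arXiv:2608.14241.

\bibitem{Li} E.~Li, \emph{Prime-power rarefaction and a density-one lower
bound for Erd\H{o}s Problem 400}, arXiv:2606.23661.

\bibitem{McDiarmid} C.~McDiarmid, \emph{On the method of bounded differences},
in Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem{Pomerance} C.~Pomerance, \emph{Divisors of the middle binomial
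coefficient}, Amer. Math. Monthly \textbf{122} (2015), 636--644.

\bibitem{Shmerkin} P.~Shmerkin, \emph{On Furstenberg's intersection
conjecture, self-similar measures, and the $L^q$ norms of convolutions},
Ann. of Math. (2) \textbf{189} (2019), 319--391.

\bibitem{Sothanaphan} N.~Sothanaphan, \emph{Resolution of Erd\H{o}s Problem
\#728: a writeup of Aristotle's Lean proof}, arXiv:2601.07421.

\bibitem{Stewart} C.~L.~Stewart, \emph{On the representation of an integer in
two different bases}, J. Reine Angew. Math. \textbf{319} (1980), 63--72.

\bibitem{Wu} M.~Wu, \emph{A proof of Furstenberg's conjecture on the
intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. (2)
\textbf{189} (2019), 707--751.

\end{thebibliography}

\end{document}
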